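\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title{Finite-state high-order Markov chains with exactly prescribed correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all pairs, consisting of a one-point distribution and a correlation function, that can be generated by finite-order Markov chains with a given finite state space and strictly positive conditional probabilities. Two conditions are necessary and sufficient. The correlation function must obey a stable linear recurrence, and some stationary sequence, Markov or not, must reproduce it after a slight amplification. The chain then has the prescribed correlators exactly, at all distances. The same criterion describes the two-point distributions of symbolic chains. If the state space is free to choose, every stable memory function is attained with at most $145\,\sigma/\kappa$ states, where $\sigma^2$ is the variance and $\kappa^2$ is the mean square error of linear prediction. This bound does not depend on the memory length and is optimal up to the numerical factor. Examples that lie beyond the additive linear chains are given.
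\end{abstract}

\section{Introduction}

Correlated sequences over a finite alphabet occur as texts, as nucleotide chains and as models of layered media. In the last case the pair correlator of the disorder governs wave transport, so that a device can be designed by choosing the correlator~\cite{IKM}.

Two problems are posed for such sequences. The direct one is to calculate the correlations of a given model. The inverse one is to construct a model with a given one-point distribution and given correlations. For a finite alphabet the inverse problem may have no solution even if the correlator is positive definite~\cite{BSW}. The existence of some solution is governed by a family of linear inequalities~\cite{McM,KLS2}, which do not say whether a solution can be ergodic or have finite memory.

Many generators are known: discrete autoregressions and mixtures of transition distributions~\cite{JL,Raf}, their binary versions with coefficients of both signs~\cite{JR}, renewal sequences~\cite{KC,Zam}, and functions of Gaussian sequences~\cite{Jia}. Each covers its own family of correlators, and the last two are in general not Markov chains. Autoregressions with random rounding~\cite{WZ} have the correlators of an arbitrary stable autoregression, but their one-point distribution is not prescribed. Expansions of the conditional probability apply to weak correlations~\cite{MU}. Gibbs measures with pair potentials solve the inverse problem on a finite set of sites~\cite{KLS1}. Likewise, the usual Markov approximation of a sequence preserves its correlators only up to the order of the approximation.

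The closest work is that of Vekslerchik, Pritula, Melnik and Usatenko~\cite{VPMU}. They considered finite-state chains whose conditional probability distribution function (CPDF) is linear in the preceding $N$ values, and obtained the equations
\begin{equation}\label{YW}
 C(n)=\sum_{m=1}^N F_m\,C(n-m),\qquad n\geqslant1,
\end{equation}
together with their general solution. Here $F_m$ is the memory function. A linear CPDF, however, is nonnegative only if $\sum_m|F_m|\leqslant1$ (see Section~\ref{sec:ex}), which excludes a large part of the stability region of Eq.~\eqref{YW}.

The present paper drops the linearity assumption and characterizes everything that finite-order chains with a strictly positive CPDF can generate. We also find the order of the number of states needed to cover the whole stability region. To our knowledge, neither result has been obtained before.

\section{High-order Markov chains and their correlators}

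Let $X_t$, $t\in\mathbb Z$, be a stationary sequence with values in a finite set $\Omega$ and with one-point distribution $p(x)>0$, $x\in\Omega$. We call it a \emph{positive chain} if, for some finite $D\geqslant1$,
\begin{equation}
 \Pb(X_t=x\mid X_{t-1},X_{t-2},\dots)=\Pb(X_t=x\mid X_{t-1},\dots,X_{t-D})>0
\end{equation}
for all values of the arguments. This is the ergodicity condition imposed in~\cite{VPMU}. Such a chain forgets its initial word exponentially fast.

We allow $\Omega\subset\mathbb R^d$, assuming that $\Omega$ is not contained in an affine hyperplane. Numerical sequences correspond to $d=1$. If $\Omega$ is the vertex set of a simplex, the correlator carries the same information as the two-point distributions of a symbolic sequence. After an affine change of coordinates,
\begin{equation}\label{norm}
 \sum_x p(x)x=0,\qquad \sum_x p(x)xx^{\top}=I .
\end{equation}
The correlator is $C(n)=\av{X_tX_{t-n}^{\top}}$, so that $C(0)=I$ and $C(-n)=C(n)^{\top}$. We write $|\cdot|$ for the Euclidean and operator norms, $M=\max_{x\in\Omega}|x|$, and $\|a\|=\sum_{n\geqslant1}|a_n|$ for a sequence of matrices.

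A pair $(p,C)$ is \emph{realizable} if it belongs to some stationary sequence on $\Omega$, not necessarily an ergodic one. Equivalently, for every $L$ there is a distribution on $\Omega^L$ with marginals $p$ and covariances $C(i-j)$. Indeed, one can concatenate independent words with this distribution, shift the result at random and take a weak limit as $L\to\infty$. Finally, put
\[
 C_\lambda(0)=C(0),\qquad C_\lambda(n)=\lambda C(n)\quad(n\ne0).
\]
Our main result is the following.

\medskip
\textbf{Proposition 1}. A positive chain with one-point distribution $p$ and correlator $C(n)$ for all $n$ exists if and only if both of the following conditions hold.
\begin{itemize}
\item[(i)] There are $N\geqslant1$ and real numbers $F_1,\dots,F_N$ such that
\begin{equation}\label{rec}
 C(n)=\sum_{m=1}^NF_m\,C(n-m),\qquad n\geqslant N,
\end{equation}
and all roots of $\chi(z)=z^N-\sum_mF_mz^{N-m}$ lie in the disc $|z|<1$.
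\item[(ii)] The pair $(p,C_\lambda)$ is realizable for some $\lambda>1$.
\end{itemize}

Zero roots are allowed. Condition (i) therefore covers all stable solutions of Eq.~\eqref{YW}, all correlators of finite range and, more generally, all stable autoregressive moving-average correlators. It implies $\|C\|<\infty$. The order $D$ of the chain may be much larger than $N$.

Necessity is proved in Section~\ref{sec:nec} and sufficiency in Sections~\ref{sec:ref}--\ref{sec:bc}. For sufficiency we first build a sequence that has nearly the required correlator and contains blank sites, whose positions can be recognized whatever letters are written in them. The blanks are then filled by a linear rule that makes the correlator exact.

\section{Necessary conditions}\label{sec:nec}

Consider a positive chain of order $D$. Its words of length $D$ form an irreducible aperiodic simple chain with transition matrix $P$ and stationary projector $\Pi$. Since $\av X=0$, each entry of $C(n)$, $n\geqslant0$, has the form $u^{\top}(P-\Pi)^nv$. The spectral radius of $P-\Pi$ is less than one, and the Cayley--Hamilton theorem gives (i).

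To prove (ii), we show that a single correlator $C(k)$ can be changed by an amount independent of $k$. Let $\varepsilon$ be the smallest value of the CPDF, and fix $k\geqslant1$. The law of $(X_t,X_{t-k})$ given all other letters is proportional to a product of at most $2D+2$ values of the CPDF. Hence it involves only letters within distance $D$ of the pair, and each of its atoms is at least $\varepsilon'=\varepsilon^{2D+2}/|\Omega|^2$.

Give the integers independent labels, uniform on $[0,1]$ and independent of the chain. Select the pair $\{t-k,t\}$ if $t$ has the largest label among all $t'$ for which $\{t'-k,t'\}$ is within distance $D$ of it. There are at most $6D+3$ such $t'$, so the selected pairs have density $\rho_k\geqslant1/(6D+3)$. Their mutual distances exceed $D$. They are therefore conditionally independent, given the labels and the letters outside all selected pairs.

Let $T$ be a matrix with $|T|\leqslant1$, and let $\delta_0=\varepsilon'/[(6D+3)M^2]$. In each selected pair, add
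\[
 \frac{\delta_0}{\rho_k}\,p(x)p(y)\,x^{\top}Ty
\]
to the conditional probability of $(X_t,X_{t-k})=(x,y)$. The probabilities stay nonnegative. By Eq.~\eqref{norm}, the conditional one-point distributions do not change. The new stationary sequence thus has the same $p$ and the same correlators at positive distances, except that $C(k)$ becomes $C(k)+\delta_0T$.

Take $T=C(k)/|C(k)|$ and mix these sequences over $k$ with weights $|C(k)|/\|C\|$. The mixture realizes $(p,C_\lambda)$ with $\lambda=1+\delta_0/\|C\|$. If $\|C\|=0$, condition (ii) is trivial.

\section{Reference sequence with blank sites}\label{sec:ref}

From now on (i) and (ii) are assumed. Put
\begin{equation}\label{const}
 \vartheta=\lambda^{-1/2},\quad c_0=\frac{(1-\vartheta)^2}{4},\quad c=\frac{c_0}{10},\quad
 \alpha=\min\Bigl\{\frac c2,\frac1{4M^2}\Bigr\},\quad \delta=\frac{c\alpha}{4}.
\end{equation}

\subsection{Templates}

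We use marker words, a standard device of symbolic dynamics~\cite{Hed}. They are randomized here so that every letter has distribution $p$.

Fix an integer $g>1/\min_xp(x)$. Divide a circle of unit length into arcs of lengths $p(x)$, and read the letters at the points $U+i/g$, $i=1,\dots,g$, where $U$ is uniform. We call the resulting random word $G_1\dots G_g$ a \emph{guard}. Each $G_i$ has distribution $p$, and a guard is never constant.

Let $L\geqslant24g$. A \emph{cell} is a guard followed by $L$ \emph{data sites}. A \emph{header} is the word
\begin{equation}\label{head}
 y\,G_1^{g-1}\;y\,G_2^{g-1}\cdots y\,G_g^{g-1}\;y^{2(L+g)}
\end{equation}
of length $h=g^2+2(L+g)$. Powers denote repetition, $G$ is a guard, and $y$ is an independent letter with distribution $p$. A \emph{template} is a header followed by $J$ cells. Its length is $\ell=h+J(L+g)$, and we take $J$ so large that $\ell\geqslant2h+1$.

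Each data site has a type $0$, $\sA$ or $\sB$. The pattern of types is the same in all templates and is chosen below. All data sites among the last $h$ positions have type $0$. Sites of types $\sA$ and $\sB$ are \emph{blanks} and carry the symbols $\sA$ and $\sB$. For each cell we draw a word from the distribution on $\Omega^L$ with marginals $p$ and covariances $C_\lambda$, and copy its letters to the sites of type $0$. The header, the guards of the cells and these words are independent.

Concatenate independent templates, inserting after each, with probability $1/2$, one more independent letter with distribution $p$. The stationary version of this sequence is the \emph{reference sequence} $e^0_t$. It is mixing, because the possible distances $\ell$ and $\ell+1$ between the starts of templates are coprime. Let $\bar e_t=e^0_t$ if this is a letter, and $\bar e_t=0$ at the blanks. Define
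\[
 C^0(n)=\av{\bar e_t\bar e_{t-n}^{\top}},\qquad \pi_n=\Pb(e^0_t=\sB,\ e^0_{t-n}=\sA).
\]

\medskip
\textbf{Proposition 2}. The numbers $L$, $J$ and the pattern of types can be chosen so that $\|C^0-C\|\leqslant\delta$ and $\pi_n\geqslant c$ for all $n\geqslant1$.

\medskip
To prove this, choose the types independently with probabilities $\vartheta$, $(1-\vartheta)/2$, $(1-\vartheta)/2$, apart from the last $h$ positions. Let $J\to\infty$ with $L$ fixed. For $1\leqslant n<L$, the number of pairs of type-$0$ sites at distance $n$ in a common cell, divided by $\ell$, tends in probability to $\vartheta^2(L-n)/(L+g)$.

Given the positions of the templates, all letters have mean zero, so only pairs within one header, one guard or one data word contribute to $C^0$. The headers and the guards contribute at most $h^2M^2/\ell$ and $g^2M^2/L$ to $\|C^0-C\|$. Since $\lambda\vartheta^2=1$,
\[
 \|C^0-C\|\leqslant\frac{g^2M^2}{L}+\sum_{n\geqslant1}|C(n)|\min\Bigl\{1,\frac{n+g}{L+g}\Bigr\}+o(1),
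\]
where $o(1)\to0$ in probability. Fix $L$ so that the first two terms add up to less than $\delta/2$.

For $0<|j|\leqslant(\ell+1)/2$, let $\nu_j$ count the positions $i$ of type $\sB$ for which position $i-j$ has type $\sA$. For large $J$, the number of $i$ such that both types are random is at least $(\ell-1)/2-2(Jg+2h)\geqslant\ell/3$. Thus $\av{\nu_j}\geqslant c_0\ell/3$. Changing one type changes $\nu_j$ by at most $2$, and the bounded differences inequality~\cite{McD} gives
\[
 \Pb(\nu_j<c_0\ell/4)\leqslant\exp(-c_0^2\ell/288).
\]
There are at most $\ell+1$ values of $j$. For large $J$ we can therefore fix a pattern with $\|C^0-C\|\leqslant\delta$ and with all $\nu_j\geqslant c_0\ell/4$.

Now condition on a template starting at position $1$. The probability $u_n$ that one also starts at $1-n$ satisfies $u_n=(u_{n-\ell}+u_{n-\ell-1})/2$ for $n\geqslant1$, with $u_0=1$ and $u_n=0$ for $n<0$. By induction $u_n\leqslant1/2$ for $n\geqslant1$. So with probability at least $1/2$ the start nearest to $1-n$ is $1-n+j$ with $0<|j|\leqslant(\ell+1)/2$. In that case at least $\nu_j$ sites $t\in[1,\ell]$ have $e^0_t=\sB$ and $e^0_{t-n}=\sA$. Consequently
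\[
 \pi_n\geqslant\frac1{\ell+1/2}\cdot\frac12\cdot\frac{c_0\ell}4\geqslant c ,
\]
which completes the proof.

\subsection{Recognition of the blanks}

A \emph{filled template} is obtained from a template of positive probability by writing arbitrary letters in its blanks.

\medskip
\textbf{Proposition 3}. Two occurrences of filled templates at different positions of a sequence have fewer than $h$ common sites.

\medskip
Suppose that the second starts $j$ sites after the first, with $1\leqslant j\leqslant\ell-h$. Let $Z$ be the set of positions of $y$ in the word~\eqref{head}. The first template must then be constant on $Z+j$. If $j<g$, the first $g$ points of $Z+j$ carry $G_1,\dots,G_g$. If $g\leqslant j\leqslant2(L+g)$, the interval $[g^2+1+j,\,h+j]\subset Z+j$ contains the guard of the first cell. For larger $j$ this interval lies among the cells and contains a whole cell. Each case contradicts the fact that a guard is not constant. This proves Proposition 3.

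\medskip
For $x\in\Omega^{\mathbb Z}$, let $\Phi(x)$ be the sequence obtained by restoring the symbols $\sA$, $\sB$ in every occurrence of a filled template. There are no blanks among the first or last $h$ positions of a template. By Proposition 3, a blank of one occurrence therefore belongs to no other occurrence. Thus $\Phi$ is well defined, and $\Phi(x)_t$ depends only on $x_{t-\ell},\dots,x_{t+\ell}$.

If $x'$ differs from $x$ only at the blanks of $\Phi(x)$, then
\begin{equation}\label{inv}
 \Phi(x')=\Phi(x).
\end{equation}
Indeed, all occurrences in $x$ survive in $x'$. A new occurrence would contain no blank of an old one, by Proposition 3, and so would already be present in $x$.

Let $\mathcal E=\Phi(\Omega^{\mathbb Z})$. By Eq.~\eqref{inv}, a sequence belongs to $\mathcal E$ exactly when it is recovered by filling its blanks with a fixed letter and applying $\Phi$. This is a condition on its words of length $2\ell+1$. Hence $\mathcal E$ is the set of two-sided paths in a finite directed graph, whose vertices $s_t=(e_{t-2\ell},\dots,e_t)$ and edges are the words of lengths $2\ell+1$ and $2\ell+2$ that occur in $\mathcal E$. The graph is strongly connected and aperiodic, because any two finite pieces of $x$ can be placed at any sufficiently large distance.

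In any filling of $e^0$, an unintended occurrence would share at least $(\ell-1)/2\geqslant h$ sites with an intended one. This is impossible, so $e^0\in\mathcal E$. Moreover, any $2\ell+1$ consecutive symbols of $e^0$ contain a complete, recognizable template, after which the sequence starts afresh. Thus $e^0$ is a simple Markov chain on a part of the graph, and it is irreducible and aperiodic there.

Let $P_1$ be the transition matrix that is uniform on the edges leaving each vertex. Let $P_0$ be the transition matrix of $e^0$, extended by $P_1$ at the vertices that $e^0$ does not visit. From every initial vertex, the chain $P_0$ converges exponentially fast to the stationary law of $e^0$. We shall use
\[
 P_\eta=(1-\eta)P_0+\eta P_1 ,
\]
which for $0<\eta<1$ is positive on every edge.

\section{Recurrence equations for the filled sequence}\label{sec:rec}

Take a large integer $r$ and put $K=r+N-1$. Write the remainder of $z^K$ modulo $\chi(z)$ as $\sum_{k=r}^Kb_kz^{K-k}$. Equation~\eqref{rec} gives
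\begin{equation}\label{recb}
 C(n)=\sum_{k=r}^Kb_k\,C(n-k),\qquad n\geqslant K .
\end{equation}
The $b_k$ are entries of the $K$th power of the companion matrix of $\chi$, so they decrease exponentially with $r$.

Let the \emph{environment} $e_t$ evolve according to $P_\eta$, and define
\[
 \beta(s)=\Pb(e_t=\sB\mid s_{t-r}=s),\qquad \gamma(x,s)=\Pb(e_t=x\mid s_{t-r}=s),
\]
\begin{equation}\label{w}
 w(x,s)=\frac1{\beta(s)}\Bigl[p(x)\sum_{y\in\Omega}\gamma(y,s)-\gamma(x,s)\Bigr].
\end{equation}
At $\eta=0$ and $r\to\infty$ we have $\beta(s)\to\Pb(e^0_t=\sB)\geqslant c$ and $\gamma(x,s)\to p(x)\Pb(e^0_t\in\Omega)$, exponentially fast and uniformly in $s$. Hence, for some $\rho<1$,
\begin{equation}\label{small}
 w(x,s)=O(\rho^r),\qquad b_k/\beta(s)=O(\rho^r)\qquad(\eta=0).
\end{equation}

Choose $d\times d$ matrices $a_1,\dots,a_K$ with $\|a\|\leqslant\alpha$. Given the environment and the earlier letters, generate $X_t$ as follows. If $e_t\in\Omega$, put $X_t=e_t$. If $e_t=\sA$, draw $X_t$ independently from $p$. If $e_t=\sB$, use the probabilities
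\begin{equation}\label{rule}
 p(x)\bigl[1+x^{\top}v_t\bigr]+w(x,s_{t-r}),\qquad
 v_t=\sum_{k=1}^Ka_kA_{t-k}+\sum_{k=r}^K\frac{b_kX_{t-k}}{\beta(s_{t-r})},
\end{equation}
where $A_t=X_t\mathbf 1_{e_t=\sA}$. This is a linear rule of the kind used in~\cite{VPMU}, applied only at the sites $\sB$.

The numbers~\eqref{rule} sum to one. They are strictly positive for large $r$ and $\eta=0$, by Eq.~\eqref{small} and $M^2\alpha\leqslant1/4$. For fixed $r$ they remain positive for small $\eta$, uniformly in $a$.

The pair $(e_t,X_t)$ is a finite-state Markov chain of order at most $D'=K+2\ell+1$. It has a single closed class, also at $\eta=0$, since the environment has one and every blank can receive every letter. Its stationary law is therefore unique and continuous in $(a,\eta)$. From now on $X$ is taken in this stationary state, and $C_X$ denotes its correlator.

\medskip
\textbf{Proposition 4}. For all the parameters just described, $X$ has one-point distribution $p$, and $C_X$ satisfies Eq.~\eqref{recb} for $n>K$. If $\eta>0$, then $X$ is a positive chain.

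\medskip
To prove this, let $\mathcal F_t$ denote the history of $(e,X)$ up to time $t$. The vector $A_t$ has mean zero given the whole environment and all earlier letters. So the terms of $v_t$ with $k<r$ vanish on conditioning on $\mathcal F_{t-r}$. By the definition~\eqref{w},
\begin{equation}\label{pred}
 \Pb(X_t=x\mid\mathcal F_{t-r})=p(x)\bigl[1+x^{\top}\bar v_t\bigr],\qquad
 \bar v_t=\sum_{k=r}^K\bigl[\beta(s_{t-r})a_kA_{t-k}+b_kX_{t-k}\bigr].
\end{equation}
In particular, $\av{X_t\mid\mathcal F_{t-r}}=\bar v_t$. Averaging gives $\av X=\av X\sum_kb_k$, and hence $\av X=0$ for large $r$. Then $\av{\bar v_t}=0$, and Eq.~\eqref{pred} shows that $X_t$ has distribution $p$.

For $n>K$, multiply $\av{X_t\mid\mathcal F_{t-r}}=\bar v_t$ by $X_{t-n}^{\top}$ and average. The terms with $A_{t-k}$ vanish because $t-k>t-n$. What remains is Eq.~\eqref{recb} for $C_X$.

It remains to eliminate the environment. By Eq.~\eqref{inv}, $e=\Phi(X)$. Thus the letters
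\[
 X_{t-D'-2\ell},\dots,X_{t-1}
\]
determine the $D'$ consecutive pairs $(e_u,X_u)$ with $t-D'-\ell\leqslant u\leqslant t-\ell-1$. Given these pairs, the parts of the joint chain before and after them are independent. They remain independent under further conditioning on some letters before the block and some letters after it. Therefore $X$ is a Markov chain of order at most $D'+2\ell$. If $\eta>0$, every word occurring in $\mathcal E$, and every filling of it, has positive probability. So does every word of $X$, and the CPDF is strictly positive.

\section{Boundary equations}\label{sec:bc}

By Proposition 4, $C_X$ and $C$ obey the same recurrence for $n>K$, and $C_X(0)=C(0)$. They coincide at all distances as soon as
\begin{equation}\label{bc}
 C_X(n)=C(n),\qquad n=1,\dots,K .
\end{equation}

\medskip
\textbf{Proposition 5}. For sufficiently large $r$, and then sufficiently small $\eta>0$, the system~\eqref{bc} has a solution with $\|a\|\leqslant\alpha$.

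\medskip
First let $\eta=0$ and omit $w$ and $b_k$ from Eq.~\eqref{rule}. Call the resulting sequence $X^\circ$. Given the environment, its letters at the blanks have mean zero. Its letter at a site $t$ of type $\sB$ has conditional mean $\sum_ka_kA_{t-k}$ given also the earlier letters. Therefore, for $1\leqslant n\leqslant K$,
\[
 C_{X^\circ}(n)=C^0(n)+\sum_{k=1}^Ka_k\av{\mathbf 1_{e_t=\sB}\,A_{t-k}(X^\circ_{t-n})^{\top}} .
\]
The terms with $k<n$ vanish, and the term with $k=n$ equals $\pi_na_n$. For $k>n$ only sites $t-n$ of type $\sB$ contribute, and we obtain
\begin{equation}\label{exp}
 C_{X^\circ}(n)=C^0(n)+\pi_na_n+\sum_{k=n+1}^K\Pb(e_t=e_{t-n}=\sB,\ e_{t-k}=\sA)\,a_ka_{k-n}^{\top}.
\end{equation}
The norms of the last sums, added over $n$, total at most $\|a\|^2$.

Next restore $w$ and $b_k$, keeping $\eta=0$. Couple $X$ and $X^\circ$ by giving them the same environment and the same letters at the sites $\sA$. At each site $\sB$ their conditional laws differ by $O(\rho^r)$, whatever the earlier letters at the sites $\sB$ are. We can thus arrange that $\Pb(X_t\ne X^\circ_t)=O(\rho^r)$. This gives
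\[
 \sum_{n=1}^K|C_X(n)-C_{X^\circ}(n)|=O(K\rho^r),
\]
uniformly in $a$. Fix $r$ so that this sum is at most $\delta/2$. By uniform continuity on a compact set of parameters, it is at most $\delta$ for some $\eta>0$ and all $\|a\|\leqslant\alpha$. Here $X^\circ$ still refers to $\eta=0$.

Together with Proposition 2 and Eqs.~\eqref{const} and~\eqref{exp}, this yields
\[
 \sum_{n=1}^K|C_X(n)-C(n)-\pi_na_n|\leqslant2\delta+\alpha^2\leqslant c\alpha .
\]
Since $\pi_n\geqslant c$, the continuous map
\[
 a_n\longmapsto a_n-\frac{C_X(n)-C(n)}{\pi_n},\qquad n=1,\dots,K,
\]
sends the ball $\|a\|\leqslant\alpha$ into itself. By Brouwer's theorem it has a fixed point, which solves Eq.~\eqref{bc}. This proves Proposition 5 and completes the proof of Proposition 1.

\section{The number of states}

Now let $d=1$. We abandon the normalization $C(0)=1$ and leave $\Omega$ and $p$ free. For a correlator satisfying (i), put
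\[
 S(\theta)=\sum_nC(n)e^{in\theta},\qquad \sigma^2=C(0),\qquad
 \kappa^2=\exp\int_{-\pi}^{\pi}\ln S(\theta)\,\frac{d\theta}{2\pi}.
\]
By Kolmogorov's formula~\cite{BD}, $\kappa^2\leqslant\sigma^2$ is the mean square error of the best linear prediction. The spectral density of $C_\lambda$ is $S_\lambda=\lambda S-(\lambda-1)\sigma^2$. Condition (ii) therefore requires $\min S>0$. This inequality holds for every stable solution of Eq.~\eqref{YW}, where $S=\kappa^2|1-\sum_mF_me^{im\theta}|^{-2}$.

\medskip
\textbf{Proposition 6}. Every correlator that satisfies (i) and has $\min S>0$ belongs to a positive chain with at most $145\,\sigma/\kappa$ states. On the other hand, for every $q\geqslant2$ there is a stable solution of Eq.~\eqref{YW} with $\sigma/\kappa\leqslant8q$ that belongs to no stationary sequence with $q$ or fewer values.

\subsection{Bounded rounding noise}

Rounding to a lattice introduces an error, whose spectrum has to fit below $S$. A linear filter can shape this spectrum, but the resulting amplitude is governed by the sum of the absolute values of its coefficients. A nonlinear construction gives a bound in terms of $\sigma$ alone.

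\medskip
\textbf{Proposition 7}. For every continuous, even, positive $S$ there is a stationary sequence $R_t$ with mean zero, $|R_t|\leqslant\pi\sigma$ and spectral density $S_R\leqslant S$, whose residues modulo $\kappa/6$ are independent and uniform.

\medskip
The proof uses the splitting operator of Karingula and Lovett~\cite{KL}, from their simplification of the proof of the Koml\'os conjecture by Guo, Fang and Lu. The use of Fisher information goes back to Smirnov and Vershynin (see the account in~\cite{KL}). Related couplings for vector balancing, with cosine reference densities, appear in~\cite{Erc}. We need the following causal version.

Let $W$ be a bounded random vector in $\mathbb R^n\times\{0,1\}^k$, with density $f$ relative to the product of Lebesgue and counting measures. Let $u_1,\dots,u_m$, $m\leqslant n$, be the first coordinate vectors, and suppose that
\begin{equation}\label{tv}
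 \int\bigl|f(w+\tfrac23u_j)-f(w)\bigr|\,dw\leqslant1,\qquad j=1,\dots,m .
\end{equation}
We claim that $W$ can be coupled with independent variables $\tau_1,\dots,\tau_m$, uniform on $[-\frac12,\frac12]$, so that, for some functions $\psi_j$,
\begin{equation}\label{causal}
 \av{W\mid\tau}=\av W+\sum_{j=1}^m\Bigl[\frac{\tau_j}6+\psi_j(\tau_1,\dots,\tau_{j-1})\Bigr]u_j .
\end{equation}

We use induction on $m$, for all $k$ at once. The case $m=0$ is trivial. Put $f_\pm(w)=f(w\pm u_m/3)$. Let $(W',B)$ have density $\frac12\min(f_+,f_-)$ on $B=1$ and $\frac12\max(f_+,f_-)$ on $B=0$. Then $\av{W'}=\av W$, and $b=\av B\geqslant1/4$ by Eq.~\eqref{tv}. Sorting two numbers does not increase the $\ell^1$ distance between pairs, so the new density satisfies Eq.~\eqref{tv} for $j<m$. Apply the induction hypothesis to $(W',B)$. It gives, in particular, $\av{B\mid\tau_1,\dots,\tau_{m-1}}=b$.

Take an independent $\tau_m$. Given all these variables, draw a sign $\varsigma=\pm1$ with mean
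\[
 \frac{\tau_m}{2b}\quad\text{if }B=1,\qquad\qquad
 \frac{f_+-f_-}{\max(f_+,f_-)}(W')\quad\text{if }B=0 .
\]
The joint density of $W'$ and $\varsigma=\pm1$ is
\[
 \tfrac14\min(f_+,f_-)+\tfrac14\max(f_+,f_-)\pm\tfrac14(f_+-f_-)=\tfrac12f_\pm .
\]
Hence $W=W'+\varsigma u_m/3$ has density $f$. Also, $\av{\varsigma\mid\tau}$ equals $\tau_m/2$ plus a function of $\tau_1,\dots,\tau_{m-1}$. This proves Eq.~\eqref{causal}.

We now choose $f$. The Wold factorization~\cite{BD} gives
\[
 S(\theta)=\Bigl|\sum_{k\geqslant0}\omega_ke^{ik\theta}\Bigr|^2,\qquad \omega_0=\kappa,\qquad\sum_k\omega_k^2=\sigma^2,
\]
with real $\omega_k$. Let $H$ be the lower triangular $n\times n$ matrix with $H_{ij}=\omega_{i-j}$. As a quadratic form, $HH^{\top}$ is bounded by the Toeplitz matrix $T_n=(C(i-j))$. Take
\[
 f(w)\propto e^{-|w|^2/2}\prod_{i=1}^n\varphi\bigl((Hw)_i\bigr),\qquad
 \varphi(y)=\cos^2\frac y{2\sigma}\;\mathbf 1_{|y|<\pi\sigma}.
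\]
This density is even, and $-\ln f-|w|^2/2$ is convex. By the Brascamp--Lieb inequality~\cite{BL}, the covariance of $W$ is at most $I$.

Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see~\cite{BL}). So the density of $(HW)_i$ is $\varphi$ times an even function that does not increase with $|y|$. The function $V=-(\ln\varphi)''=1/(2\sigma^2\varphi)$ increases with $|y|$ on $|y|<\pi\sigma$. Chebyshev's inequality for oppositely ordered functions gives
\[
 \av{V((HW)_i)}\leqslant\frac{\int V\varphi}{\int\varphi}=\frac1{\sigma^2}.
\]
The gradient of $f$ vanishes on the boundary of its support, and integration by parts yields
\[
 \av{(\partial_j\ln f)^2}=1+\sum_iH_{ij}^2\av{V((HW)_i)}\leqslant2 .
\]
Thus $\int|\partial_jf|\leqslant\sqrt2$. Since $2\sqrt2/3<1$, Eq.~\eqref{tv} holds with $m=n$.

The vector $R=H\av{W\mid\tau}$ has mean zero and satisfies $|R_i|\leqslant\pi\sigma$. Its covariance is at most $HH^{\top}\leqslant T_n$. By Eq.~\eqref{causal}, $R_i$ equals $\kappa\tau_i/6$ plus a function of $\tau_1,\dots,\tau_{i-1}$, so the residues modulo $\kappa/6$ are independent and uniform. Move the origin to a uniformly chosen position in $1,\dots,n$ and take a weak limit along a subsequence $n\to\infty$. The limit is stationary and retains all these properties on every finite interval. The covariance bounds imply that it has a spectral density $S_R\leqslant S$. Proposition 7 is proved.

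\subsection{Upper bound}

Choose $\lambda>1$ so close to one that $S_\lambda>0$ and its prediction error satisfies $\kappa_\lambda\geqslant0.99\,\kappa$. Apply Proposition 7 to $S_\lambda/3$. We obtain $R$ with $|R_t|\leqslant\pi\sigma/\sqrt3$ and $3S_R\leqslant S_\lambda$, whose residues modulo $\Delta=\kappa_\lambda/(6\sqrt3)$ are independent and uniform.

The remainder $S_\lambda-3S_R$, of total variance $\sigma_Y^2\leqslant\sigma^2$, is the spectral density of the classical random harmonic
\[
 Y_t=\sqrt2\,\sigma_Y\cos(t\Theta+\phi).
\]
Here $\Theta$ has density proportional to $S_\lambda-3S_R$, and $\phi$ is an independent uniform phase. If $\sigma_Y=0$, we put $Y=0$.

As in nonsubtractive dithering~\cite{Wan}, we use two auxiliary noises. Let $U^1,U^2$ be sequences of independent uniform residues modulo $\Delta$, independent of each other and of $Y$. Put $U^3=-Y-U^1-U^2$ modulo $\Delta$. Then $U^3$ has the same law as $U^1$, and any two of the four sequences are independent. Given all of them, draw $R^1,R^2,R^3$ independently, with $R^i$ following the conditional law of $R$ given that its residues are $U^i$.

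The sequences $Y,R^1,R^2,R^3$ are jointly stationary and pairwise independent. Their sum has spectral density $S_\lambda$, lies in $\Delta\mathbb Z$ and is bounded by $(\sqrt2+\sqrt3\,\pi)\sigma$. The number of its values is at most
\[
 \frac{2(\sqrt2+\sqrt3\,\pi)\sigma}{\Delta}+1\leqslant145\,\frac\sigma\kappa .
\]
Let $p$ be its one-point distribution and $\Omega$ the support of $p$. Then (ii) holds, and Proposition 1 supplies the required positive chain.

\subsection{Lower bound}

Put $m=8q$ and
\[
 C(n)=(1-m^{-2})\cos\frac{2\pi n}m+m^{-2}\delta_{n0},\qquad|n|<m .
\]
The corresponding Toeplitz matrix is $T_m=\frac m2(1-m^{-2})\Pi+m^{-2}I$, where $\Pi$ projects onto the two harmonics of frequency $2\pi/m$. It is positive definite, so $C$ extends to a stable solution of Eq.~\eqref{YW} with $N=m-1$~\cite{BD}. For this extension $\sigma=1$, and $\kappa^2$ is the minimum of $v^{\top}T_mv$ over vectors with $v_m=1$. Thus $\kappa\geqslant1/m$.

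Suppose that a centered sequence with at most $q$ values has this correlator. Put $x=(X_1,\dots,X_m)$ and $y=\Pi x$. Then $y_n=\xi\cos(2\pi n/m+\phi)$ for some $\xi\geqslant0$ and $\phi$, and $|y|^2=m\xi^2/2$. Exactly $2q$ of the phases fall in $[\pi/4,3\pi/4)$ modulo $2\pi$. The corresponding $y_n$ are separated by at least $\zeta=\sqrt2\,\pi\xi/m$, so at least $q$ of them lie at distance $\zeta/2$ or more from the state space. Therefore
\[
 |x-y|^2\geqslant\frac{q\zeta^2}4=\frac{\pi^2}{8m^2}\,|y|^2 .
\]
The mean of the left-hand side is $(m-2)/m^2<1/m$. The mean of the right-hand side is at least $\pi^2(1-m^{-2})/(8m)>1/m$. This contradiction completes the proof of Proposition 6.

\section{Examples}\label{sec:ex}

\subsection{Memory functions beyond the linear model}

For the linear CPDF of~\cite{VPMU}, the conditional mean is $F_0+\sum_mF_mx_{t-m}$. It must lie between $\min\Omega$ and $\max\Omega$ for every preceding word. Comparing the words that maximize and minimize it gives $\sum_m|F_m|\leqslant1$.

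The stable memory functions $(F_1,F_2)=(1.1,-0.18)$ and $(1.84,-0.9)$, whose correlators are plotted in Fig.~2 of~\cite{VPMU}, violate this inequality. Increasing the order of the linear CPDF does not help, because the correlator determines the coefficients of Eq.~\eqref{YW}. By Proposition 6, both correlators belong to positive finite-state chains. So does the correlator of every other point of the stability region, for every $N$.

\subsection{Binary chains with nearest-neighbour correlations}

Let $X_t=\pm1$ with equal probabilities, and prescribe $C(1)=\varrho\ne0$ and $C(n)=0$ for $n\geqslant2$. No linear CPDF of finite order gives this correlator: if $F_N$ is the last nonzero coefficient, Eq.~\eqref{YW} yields $C(N+1)=F_N\varrho\ne0$.

Nonnegativity of the spectrum requires $|\varrho|\leqslant1/2$. The endpoints are realized by concatenating independent pairs $(y,y)$, or independent pairs $(y,-y)$, with a random shift. Mixtures give the intermediate values. By Proposition 1, a positive binary chain with this correlator exists exactly when $|\varrho|<1/2$.

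\subsection{Arbitrary generators with weak noise}

Take any stationary symbolic sequence whose two-point functions satisfy (i), for instance a function of an irreducible aperiodic finite Markov chain. Replace each letter, independently with probability $0<\epsilon<1$, by an independent letter with distribution $p$. The correlator becomes $C_{(1-\epsilon)^2}$. It satisfies (i) with one more zero root, and (ii) with $\lambda=(1-\epsilon)^{-2}$.

However small $\epsilon$ is, the two-point distributions of the noisy sequence therefore coincide, at all distances, with those of a positive chain of finite order on the same alphabet.

\section{Conclusion}

We have characterized the one-point distributions and pair correlators of positive finite-order Markov chains on an arbitrary finite state space. Finite memory forces the stable recurrence~\eqref{rec}, and strict positivity forces a margin in the conditions that every stationary sequence must satisfy. There are no other restrictions. With a free choice of the state space, the whole stability region is covered by chains with $O(\sigma/\kappa)$ states, and this order cannot be reduced in general.

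These are existence results. Condition (ii) involves a linear feasibility problem for each word length, the coefficients $a_k$ come from a fixed-point theorem, and the order of the constructed chain is large. Finding the smallest order for a given pair $(p,C)$ remains open.

\end{document}
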